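# Signs and cycles cannot be removed from Pfaffian formulas for nonintersecting paths: exponential lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a digraph with cycles, the Lindström–Gessel–Viennot and Stembridge formulas count nonintersecting paths with a sign, together with nonintersecting cycles of weight $-1$. We prove that both features are forced. For every other weighting of the connection patterns or of the cycles, a formula on the complete digraph needs exponentially many Grassmann Gaussian integrals. The integrals may have any size and any constant coefficients, provided each edge weight enters each of them boundedly often. Quotients, algebraic equations and limits are allowed. We deduce bounds of optimal exponential order for the permanent, for self-avoiding walks on the square lattice and for the three-dimensional Ising model. The bound on $n$ vertices remains superpolynomial when each integral contains up to $n^{3-\varepsilon}$ occurrences of the weights. All results are unconditional.

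**Keywords:** Grassmann algebra, Pfaffians, nonintersecting paths, self-avoiding walks, Pólya's problem, lower bounds.

## 1. Introduction and motivation

Many exact formulas of enumerative combinatorics and statistical physics express a generating function through Gaussian integrals over anticommuting variables, that is, through Pfaffians and determinants. The Lindström–Gessel–Viennot (LGV) lemma [12, 7] and Stembridge's Pfaffians [21] are basic examples. Talaska [22] extended the former to digraphs with cycles, and Carrozza and Tanasa [3] extended the latter by Grassmann calculus. These formulas do not count nonintersecting paths alone. Each family of paths carries the sign of a permutation, and comes with a family of cycles, each of weight $-1$. Could a better choice of Gaussian integrals remove the signs or the cycles?

Questions of this kind go back to Pólya [18], who asked whether changing signs can turn a permanent into a determinant. Three types of negative answer are known.

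- When only the signs in a standard expression may be changed, many terms are needed. Loebl and Masbaum [13] showed this for the Ising model. For perfect matchings, see Junchaya, Miranda and Lucchesi [9] and the exponential bounds of Pant and Singh [17].
- When the matrix is arbitrary, a *single* determinant has been ruled out in several regimes. It cannot equal the permanent if each variable occurs once (Aravind and Joglekar [1]) or $o(\sqrt n/\log n)$ times (Hrubeš and Joglekar [8]). See [20] for recent cubic bounds on the size of a single determinant or Pfaffian.
- Computational hardness gives conditional obstructions for the permanent [23], for other cycle weights [14] and for the three-dimensional Ising model [2].

In this paper we allow arbitrary matrices and sums at the same time, as well as quotients, algebraic equations and limits. To our knowledge, no superpolynomial bound was known for these generating functions even for plain sums of arbitrary determinants in which each variable occurs once.

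Our main result, Theorem 4.2, is a dichotomy. The generating function of [22, 3] is one Gaussian integral. Every other choice of coefficients for the permutations and the cycles requires $2^{\Omega(n/(k\log^2 2k))}$ integrals on $n$ vertices, if each weight enters each integral at most $k$ times. We then show that self-avoiding walks on $\mathbb Z^2$ and the Ising model on $\mathbb Z^3$ require a number of integrals exponential in the *volume*. The last section treats larger integrals, and arbitrary holomorphic functions of Gaussian integrals.

The proofs measure a space of partial derivatives, following Nisan and Wigderson [16]. We use the projected form of this measure due to Kayal, Nair and Saha [11] (see also [6]). Observing a small set of variables, and using a selector as the hard function, are ideas of Nechiporuk [15] and Kalorkoti [10]. Lower bounds for all multiples of a polynomial were studied for other models in [5]. Our gadgets cancel unwanted routes in the manner of Valiant [23].

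Throughout, the edge weights are independent variables, so nothing is claimed about closed forms at uniform weights. We also do not exclude Gaussian integrals of arbitrary polynomial size, which would prove Valiant's permanent versus determinant conjecture.

## 2. Grassmann Gaussian integrals

### 2.1. Pfaffians with variable weights

We work over $\mathbb C$. Let $w=(w_e)$ be commuting variables, called weights, and let $\chi_1,\dots,\chi_{2M}$ be Grassmann variables.

**Definition 2.1.** A **Gaussian integral** is a polynomial of the form
$$Z(w)=\int d\chi\,\exp\Big(-\tfrac12\,{}^t\chi A(w)\chi\Big)=\operatorname{Pf}A(w),\qquad A(w)=A_0+\sum_e w_eA_e ,$$
where $A_0$ and the $A_e$ are arbitrary skew-symmetric matrices, of arbitrary size $2M$. The **read** of $w_e$ is $r_e=\frac12\operatorname{rank}A_e$. We say that $Z$ is **read-$k$** if $r_e\le k$ for all $e$.

The degree of $Z$ in $w_e$ is at most $r_e$. Scalar multiples and products of Gaussian integrals are Gaussian integrals, and reads add under products. A determinant with affine entries, in which each weight occurs in at most $k$ entries, is a read-$k$ Gaussian integral.

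If $A$ is constant and invertible, let $\langle\cdot\rangle$ denote the corresponding normalized Gaussian expectation. We use two standard facts [4]. By Wick's formula, every moment is a Pfaffian of the covariances $\langle\chi_i\chi_j\rangle$. Integration by parts reads
$$\langle\chi_i\,G\rangle=\sum_j\langle\chi_i\chi_j\rangle\,\Big\langle\frac{\partial G}{\partial\chi_j}\Big\rangle. \tag{1}$$

### 2.2. The Gaussian number

Limits of polynomials are always taken coefficientwise, in bounded degree.

**Definition 2.2.** The **Gaussian number** $N_k(F)$ of a nonzero polynomial $F$ is the least $N$ such that some nonzero polynomial multiple of $F$ is a limit of sums of $N$ read-$k$ Gaussian integrals. It is $\infty$ if there is no such $N$.

Allowing multiples makes this notion cover more than linear formulas. Suppose that $F$ satisfies a nontrivial equation $\sum_i g_iF^i=0$, where each $g_i$ is a sum of at most $N$ read-$k$ Gaussian integrals. Then $F$ divides the first nonzero $g_i$, so $N\ge N_k(F)$.

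For example, let $W$ be the weighted adjacency matrix of a digraph. The minors of the path matrix $(1-W)^{-1}$, and Stembridge's Pfaffians, are read-$1$ Gaussian integrals divided by $\det(1-W)$. Hence a polynomial of degree at most $k$ in these quantities which equals $F$ has at least $N_k(F)$ terms.

## 3. On derivatives of Gaussian integrals

This section contains the two estimates on which the rest of the paper relies.

Split the weights into **observed** weights $y$ and remaining weights $x$. For a polynomial $f(y,x)$ and $m\ge1$, put
$$\mu_m(f)=\max_a\ \dim\operatorname{span}\big\{(\partial_x^If)(y,a):|I|\le m\big\},$$
where $a$ ranges over the complex values of $x$ and the span is taken in $\mathbb C[y]$.

The maximum is attained for generic $a$, and $\mu_m$ is subadditive. In bounded degree, the condition $\mu_m(f)\le d$ is an intersection of rank conditions, so it is preserved by limits.

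**Lemma 3.1.** *Let $Z$ be a Gaussian integral whose observed weights have total read at most $\rho$, where $\rho\ge m$. Then*
$$\mu_m(Z)\le(e\rho/m)^{2m}.$$

*Proof.* The matrices $A_e$ of the observed weights have total rank at most $2\rho$. After a linear change of Grassmann variables, the element
$$E(y)=\exp\Big(-\tfrac12\sum_{e\text{ observed}}y_e\,{}^t\chi A_e\chi\Big)$$
therefore involves only $\chi_1,\dots,\chi_d$, with $d\le2\rho$.

Fix $a$, and assume first that $A(0,a)$ is invertible. With the expectation attached to this matrix,
$$(\partial_x^IZ)(y,a)=Z(0,a)\,\langle P_I\,E(y)\rangle ,$$
where $P_I$ is a Grassmann polynomial of degree at most $2m$ that does not depend on $y$.

Remove the factors of $P_I$ one at a time using (1). The result is a linear combination, with constant coefficients, of the polynomials
$$\Big\langle\frac{\partial}{\partial\chi_{j_1}}\cdots\frac{\partial}{\partial\chi_{j_s}}E(y)\Big\rangle,\qquad j_1<\dots<j_s,\quad s\le2m .$$
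These vanish unless all indices are at most $d$. The span thus has dimension at most $\sum_{s\le2m}\binom{2\rho}{s}\le(e\rho/m)^{2m}$.

If $A(0,a)$ is singular, perturb $A_0$ and pass to the limit. ∎

We now introduce a polynomial with many more derivatives. For $h\ge1$, the **selector** is
$$\Phi_h=\sum_{O\subseteq\{1,\dots,2h\}}z_O\,y^O,\qquad y^O=\prod_{s\in O}y_s .$$
Let $\Phi_{h,m}$ be the product of $m$ copies of $\Phi_h$ in disjoint sets of variables. In each copy we observe $y_1,\dots,y_{2h}$ and $z_\emptyset$. The numbers of observed and of remaining variables per copy are
$$t=2h+1,\qquad q=4^h-1 .$$

**Definition 3.2.** Let the variables of $\Phi$ be among those of $F$. We say that $F$ **degenerates** to $\Phi$ if $\Phi$ is a limit of polynomials obtained from $F$ by three operations: giving constant values to the other variables, rescaling the variables of $\Phi$ by nonzero constants, and multiplying by a constant.

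This relation is transitive.

**Lemma 3.3.** *If $F$ degenerates to $\Phi_{h,m}$, then every nonzero multiple $f=gF$ satisfies $\mu_m(f)\ge q^m$.*

*Proof.* We first reduce to the case $F=\Phi_{h,m}$. Take a sequence of substitutions realizing the degeneration. By perturbing the constants slightly, we may assume that the images of $g$ are nonzero. Normalize these images to have norm one, and pass to a subsequence converging to some $g'\ne0$. The operations of Definition 3.2 do not increase $\mu_m$, so $\mu_m(g'\Phi_{h,m})\le\mu_m(f)$.

Now let $F=\Phi_{h,m}$, and let $u_i$ be the $i$-th copy of the selector. We use $u_i$ as a coordinate in place of $z_{i,\emptyset}$, and write
$$f=\sum_\nu g_\nu\,u_1^{\nu_1}\cdots u_m^{\nu_m},$$
where the $g_\nu$ are polynomials in the other variables. Choose $\nu$ of least total degree with $g_\nu\neq0$. Each $u_i$ divides $f$, so all $\nu_i\ge1$.

For $O\neq\emptyset$, the old derivative with respect to $z_{i,O}$ becomes
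$$\frac{\partial}{\partial z_{i,O}}+y_i^O\,\frac{\partial}{\partial u_i}$$
in the new coordinates. Choose nonempty sets $O_1,\dots,O_m$, and apply the corresponding $m$ derivatives to $f$. By minimality of $\nu$, the coefficient of $\prod_iu_i^{\nu_i-1}$ in the result is
$$\nu_1\cdots\nu_m\;y_1^{O_1}\cdots y_m^{O_m}\;g_\nu .$$
Give the unobserved variables values at which $g_\nu$ remains a nonzero polynomial in the $y$'s. These $q^m$ coefficients are then linearly independent, and hence so are the derivatives. ∎

Let $h(k)$ be the least $h$ for which $q\ge2(ekt)^2$. Then $h(k)=O(\log2k)$ and $2^{h(k)}=O(k\log 2k)$.

**Corollary 3.4.** *If $F$ degenerates to $\Phi_{h(k),m}$, then $N_k(F)\ge2^m$.*

*Proof.* Apply Lemma 3.1 with $\rho=kmt$. A limit $f$ of sums of $N$ read-$k$ Gaussian integrals satisfies $\mu_m(f)\le N(ekt)^{2m}\le N(q/2)^m$. Compare with Lemma 3.3. ∎

## 4. Uniqueness of the LGV formula for graphs with cycles

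Consider the complete digraph on $n$ vertices, with an independent weight on each arc. Fix $p\ge1$ and distinct vertices $a_1,\dots,a_p,b_1,\dots,b_p$.

As in [22, 3], a **self-avoiding flow** $(\mathbf P,\mathbf C)$ consists of simple paths from $a_i$ to $b_{\sigma_{\mathbf P}(i)}$, for some permutation $\sigma_{\mathbf P}$, and a set $\mathbf C$ of simple cycles. All these paths and cycles are pairwise vertex-disjoint.

For a function $c:S_p\to\mathbb C$ that is not identically zero and for $\alpha\in\mathbb C$, set
$$F_{c,\alpha}=\sum_{(\mathbf P,\mathbf C)}c(\sigma_{\mathbf P})\,\alpha^{|\mathbf C|}\,\mathrm{wt}(\mathbf P)\,\mathrm{wt}(\mathbf C),$$
with $0^0=1$. The value $\alpha=0$ gives nonintersecting paths without cycles. We call $(c,\alpha)$ **fermionic** if $\alpha=-1$ and $c$ is a multiple of the sign.

**Lemma 4.1.** *There is an absolute constant $C$ with the following property. If $(c,\alpha)$ is not fermionic and $n\ge2p+Cmh2^h$, then $F_{c,\alpha}$ degenerates to $\Phi_{h,m}$.*

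*Proof.* We describe a weighted network, and give weight $0$ to all other arcs. Arcs of the network have weight $1$ unless stated otherwise.

*Two tracks.* We use two disjoint acyclic networks $U$ and $D$, each made of $m$ blocks in series. The track $U$ visits its blocks in the order $1,\dots,m$, and $D$ in the order $m,\dots,1$. The two blocks with index $i$ carry the variables of the $i$-th selector.

A block of $U$ has stages $s=1,\dots,2h$ in series. Stage $s$ consists of two parallel directed paths: a plain branch, and a marked branch containing an arc of weight $y_s$. A path through the block is determined by the set $O'$ of stages where it takes the marked branch, and has weight $y^{O'}$.

In a block of $D$, the entry vertex leads to $2^h$ disjoint directed paths, the upper lanes, indexed by the subsets of $\{h+1,\dots,2h\}$. There are also $2^h$ lower lanes, indexed by the subsets of $\{1,\dots,h\}$, which lead to the exit vertex. The end of each upper lane is joined to the start of each lower lane by an arc of weight $z_O$, where $O$ is the union of their indices. A path through the block is determined by $O$, and has weight $z_O$.

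*Contacts.* Each lane contains one distinguished arc for every $s$ in its half of $\{1,\dots,2h\}$, in decreasing order of $s$. We pair this arc with an arc of stage $s$ in the corresponding block of $U$. The partner lies on the plain branch if $s$ belongs to the index of the lane, and on the marked branch otherwise. Such a pair is a **contact**. By subdividing, we arrange that all contact arcs have weight $1$, are pairwise disjoint, and have endpoints of in-degree and out-degree one.

Given a path through $U$ and a path through $D$, call a contact **active** if both its arcs are used. In each block, the active contacts correspond to the elements of $O\triangle O'$. The two paths meet them in opposite orders. If $R$ denotes the total number of active contacts, then
$$\sum_{\text{pairs of paths with }R=0}\mathrm{wt}=\Phi_{h,m}. \tag{2}$$

*Junctions.* Replace the two arcs $u\to u'$ and $d\to d'$ of each contact by a new vertex $v$ and seven arcs, depending on a parameter $\kappa$:

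| arc | $u\to u'$ | $u\to v$ | $u\to d'$ | $d\to v$ | $d\to u'$ | $v\to u'$ | $v\to d'$ |
|---|---|---|---|---|---|---|---|
| weight | $1-\kappa$ | $\kappa$ | $-\kappa$ | $1$ | $-1$ | $1$ | $1$ |

The permutation and the number of cycles of a flow depend only on the connections it makes in a junction. We may therefore sum over the routes realizing given connections. Since $v$ can be used only once, the totals are:

| connections | total weight |
|---|---|
| $u$ to $u'$ alone, or $d$ to $d'$ alone | $1$ |
| $u$ to $d'$ alone, or $d$ to $u'$ alone | $0$ |
| $u$ to $u'$ and $d$ to $d'$ (*straight*) | $1-\kappa$ |
| $u$ to $d'$ and $d$ to $u'$ (*turned*) | $\kappa-\kappa-\kappa=-\kappa$ |

In every surviving term, $u$ is occupied exactly when $u'$ is, and likewise for $d$ and $d'$. Restoring the contact arcs therefore gives a flow in the network without junctions. That network is acyclic in both cases below. Hence a surviving term consists of one path through each track, together with a choice of straight or turned at each active contact.

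*Case $\alpha\ne-1$.* Choose $\sigma$ with $c(\sigma)\neq0$. Connect $a_1$, $U$, $D$ and $b_{\sigma(1)}$ in series, and join $a_i$ directly to $b_{\sigma(i)}$ for $i\ge2$.

Since the active contacts are met in opposite orders, turning $r$ of them creates exactly $r$ cycles. The permutation remains $\sigma$. The weight of a pair of paths is thus multiplied by
$$c(\sigma)\,(1-\kappa-\kappa\alpha)^R .$$
Taking $\kappa=1/(1+\alpha)$ leaves only $R=0$. By (2) we obtain $c(\sigma)\Phi_{h,m}$.

*Case $\alpha=-1$.* Since $c$ is not a multiple of the sign, there are a permutation $\sigma$ and a transposition $\tau$ with $c(\sigma)+c(\sigma\tau)\ne0$. Renumber so that $\tau=(1\,2)$. Let $U$ lead from $a_1$ to $b_{\sigma(1)}$, let $D$ lead from $a_2$ to $b_{\sigma(2)}$, and join $a_i$ directly to $b_{\sigma(i)}$ for $i\ge3$. Take $\kappa=1$, so that every active contact is turned.

If $R\ge1$, the permutation is $\sigma\tau$ and there are $R-1$ cycles. The multiplier is therefore
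$$\omega(0)=c(\sigma),\qquad \omega(R)=(-1)^R(-1)^{R-1}c(\sigma\tau)=-c(\sigma\tau)\quad(R\ge1).$$
Append to $U$ one more stage, with two branches of weights $1$ and $-1$. Put the second branch in contact with a new initial arc of $D$. Summing over this stage changes the multiplier to $\omega(R)-\omega(R+1)$. This equals $c(\sigma)+c(\sigma\tau)$ for $R=0$ and vanishes otherwise. By (2) we again obtain a nonzero scalar multiple of $\Phi_{h,m}$.

Finally, there are $2h2^h$ contacts per pair of blocks, so the network has $2p+O(mh2^h)$ vertices. ∎

The dichotomy follows.

**Theorem 4.2.** *If $(c,\alpha)$ is fermionic, then $F_{c,\alpha}$ is a single read-$1$ Gaussian integral. In every other case, for all $k\ge1$,*
$$\log_2N_k(F_{c,\alpha})\ \ge\ \Big\lfloor\frac{\gamma\,(n-2p)}{k\log^22k}\Big\rfloor ,$$
*where $\gamma>0$ is an absolute constant.*

*Proof.* Delete from $1-W$ the rows $b_1,\dots,b_p$ and the columns $a_1,\dots,a_p$. Expanding the determinant into paths and cycles gives $\pm F_{\mathrm{sgn},-1}$, as in [22, 3]. This proves the first assertion. The second follows from Lemma 4.1 and Corollary 3.4, since $h(k)2^{h(k)}=O(k\log^22k)$. ∎

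The lower bound also holds in Stembridge's setting, where the endpoints range over a set of vertices disjoint from the sources. It suffices that the coefficients be non-fermionic for one choice of $p$ endpoints. One isolates the other possible endpoints, and subtracts their number from $n$.

**Corollary 4.3.** *The permanent of order $n$ and the hafnian of order $2n$ satisfy*
$$\log_2N_k\ge\Big\lfloor\frac{\gamma(n-1)}{k\log^22k}\Big\rfloor .$$
*For every fixed $k$, one has $N_k(\operatorname{per}_n)=2^{\Theta(n)}$.*

*Proof.* Take $n+1$ vertices, $p=1$ and $c=\alpha=1$. Then $F_{c,\alpha}$ is the permanent of $1+W$ with row $b_1$ and column $a_1$ deleted. So $\operatorname{per}_n$ degenerates to the same product of selectors. The hafnian specializes to the permanent.

For the upper bound, Ryser's formula [19] writes $\operatorname{per}_n$ as a signed sum of at most $2^n$ products $\prod_i\sum_{j\in S}w_{ij}$. Each is a diagonal determinant in which every weight occurs at most once. ∎

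## 5. Self-avoiding walks and the Ising model

We turn to lattices, with an independent weight on each *undirected* edge. Let $S_L$ be the generating function of the self-avoiding paths joining two opposite corners of the $L\times L$ square grid. Let
$$I_L=\sum_{s\in\{\pm1\}^V}\ \prod_{e=\{i,j\}}(1+w_es_is_j)$$
be the Ising partition function of the $L\times L\times L$ cubic grid, in the variables $w_e=\tanh J_e$.

**Theorem 5.1.** *For every fixed $k$, as $L\to\infty$,*
$$N_k(S_L)=2^{\Theta(L^2)},\qquad N_k(I_L)=2^{\Theta(L^3)} .$$

Up to the constant in the exponent, no Pfaffian formula for these models is shorter than the list of their monomials.

*Proof.* Both polynomials are multi-affine, and each of their monomials is a read-$1$ Gaussian integral. This gives the upper bounds. For the lower bounds, put $h=h(k)$. By Corollary 3.4, it suffices to realize $\Phi_h$ in a box of bounded size, and to multiply the contributions of disjoint boxes.

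*Self-avoiding walks.* Take the tracks of Lemma 4.1 with $m=1$, without junctions, and join the end of $U$ to the start of $D$. We first make this network planar.

Replace vertices of large in-degree or out-degree by binary trees. Draw $U$ to the left of a vertical axis with all arcs rising, and $D$ to its right with all arcs descending. Place the contacts along the axis in the order of their stages, with the two arcs of each contact facing each other. Crossings then occur only within a track.

Replace each crossing by a planar acyclic ladder with three rungs, as prescribed by the factorization
$$\begin{pmatrix}0&1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&-1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
A directed path meets each ladder at most once, so summing over its routes inside the ladders recovers the original network. Next, subdivide arcs so that some integer level function increases by exactly one along every arc.

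Now forget the directions. At each contact, subdivide both edges twice. Join the two lower new vertices by an edge of weight $x$, and the two upper ones by an edge of weight $-x$. Summing over the routes through the resulting square gives:

| connections | total weight |
|---|---|
| one strand, entering and leaving on the same track | $1-x^2$ |
| one strand, changing track | $x-x=0$ |
| two strands, straight | $1$ |
| two strands, turned | $-x^2$ |

As before, restoring the contact edges in a surviving term gives a subgraph of the network. It consists of a path between the two terminals, possibly with some disjoint cycles.

Multiply the weight of each edge of the network by $\varepsilon$, and divide that of each contact edge by $1-x^2$. For a contact edge, these factors are placed on one of its two pieces outside the square. Because of the level function, the lowest order in $\varepsilon$ comes exactly from the directed paths, with no additional cycle.

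For such a path, a turned contact would close a cycle, which a self-avoiding walk cannot contain. Hence a directed path with $R$ active contacts receives the multiplier $(1-x^2)^{-2R}$. Letting $\varepsilon\to0$ after normalization, and then $x\to\infty$, we obtain $\Phi_h$ by (2).

We have built a finite planar graph of maximum degree three, with both terminals on the outer face. Some subdivision of it fits in a square grid whose size depends only on $k$, with the terminals on the boundary. Place $\Omega(L^2)$ separated copies in the $L\times L$ grid, and connect them in series, row by row, from one corner to the other. Give weight $1$ to the connecting and subdividing edges, and weight $0$ to the unused edges. This degenerates $S_L$ to $\Phi_{h,m}$ with $m=\Omega(L^2)$.

*The Ising model.* We use an elementary form of the universality of Ising models with complex couplings (compare [24]). Write $x_1,\dots,x_d$ for the variables of $\Phi_h$. Take spins $s_0,\dots,s_d$, and join $s_0$ to $s_i$ by an edge of weight $x_i$. By spin reversal we may fix $s_0=1$, so that edges to $s_0$ act as fields. Since $\Phi_h$ is multi-affine,
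$$\sum_{s\in\{\pm1\}^d}\Phi_h(s)\prod_i(1+x_is_i)=2^d\,\Phi_h(x).$$
It remains to produce the factor $\Phi_h(s)$ using additional spins.

A generic function of two spins is a constant multiple of $(1+as)(1+bs')(1+css')$. Hence every function of one or two spins is available in the limit. For each $s^*\in\{\pm1\}^d$, add a spin $\tau$. Give it weight $1$ if $\tau=-1$, and weight $\Phi_h(s^*)-1$ if $\tau=1$. Couple it to each $s_i$ by the indicator of the event "$\tau=-1$ or $s_i=s_i^*$". The sum over $\tau$ equals $\Phi_h(s^*)$ when $s=s^*$, and $1$ otherwise. The product over all $s^*$ is therefore $\Phi_h(s)$.

So the partition function of some finite multigraph degenerates to $\Phi_h$. Every finite multigraph is a minor of a sufficiently large cubic grid. Weight $0$ deletes an edge, and weight $1$ contracts it, up to a constant factor. Using $\Omega(L^3)$ disjoint boxes, we degenerate $I_L$ to $\Phi_{h,m}$ with $m=\Omega(L^3)$. ∎

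## 6. A generalization

We finish by enlarging the class of formulas in two directions. In this section $p$ is fixed and $n$ is large. The polynomial $F$ is either the permanent or $F_{c,\alpha}$ with $(c,\alpha)$ not fermionic. The letter $\gamma$ denotes positive absolute constants.

First we bound only the total read of each integral. A weight may then occur very often, and different integrals may favour different weights.

**Theorem 6.1.** *Let $1\le k\le n$. Suppose that a nonzero multiple of $F$ is a sum of $N$ Gaussian integrals, each satisfying $\sum_er_e\le kn^2$. Then*
$$\log_2N\ \ge\ \frac{\gamma\,n}{k\log^5n}-1 .$$
*In particular, for fixed $0<\varepsilon\le1$, if each term is a determinant or Pfaffian with at most $n^{3-\varepsilon}$ occurrences of variables, then $N\ge\exp(n^{\varepsilon-o(1)})$.*

*Proof.* Put $\ell=\lceil\log_2n\rceil$ and $K=\lambda k\ell^2$, where the integer constant $\lambda$ is chosen below. Take $h=h(K)$. For large $n$ we have $K\le n^2$, so $t\le C_0\ell$ with $C_0$ absolute.

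Choose $m=\lfloor n/(C_1K\ell^2)\rfloor$, with $C_1$ large enough that the network of Lemma 4.1 has at most $n/2$ vertices. We may assume $m\ge1$. By subdividing, we arrange that the $mt$ observed arcs are pairwise disjoint and avoid the terminals. Embed the nonterminal vertices of the network by a uniformly random injection.

Fix one summand, and call an arc *heavy* if its read exceeds $K$. There are at most $n^2/(\lambda\ell^2)$ heavy arcs. Reveal the images of the observed arcs one at a time. Each has at least $(n/3)^2$ equally likely positions, so it is heavy with conditional probability at most $9/(\lambda\ell^2)$.

Set $j=\lceil m/(8\ell)\rceil$. For $\lambda\ge144eC_0$, the probability that at least $j$ observed arcs are heavy is at most
$$\binom{mt}{j}\Big(\frac9{\lambda\ell^2}\Big)^j\le\Big(\frac{72eC_0}{\lambda}\Big)^j\le2^{-j}.$$

If $N<2^j$, there is therefore an embedding for which every summand has at most $m/(8\ell)$ heavy observed arcs. Each summand has degree at most $n^3$ in each weight. Lagrange interpolation in its heavy observed weights writes it as a sum of at most
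$$(n^3+1)^{m/(8\ell)}\le2^{m/2}$$
terms. Each term is a polynomial in the observed weights times a Gaussian integral whose observed weights have read at most $K$. The polynomial factor does not increase $\mu_m$. Lemmas 3.1 and 3.3 give
$$q^m\le N\,2^{m/2}(eKt)^{2m}\le N\,2^{-m/2}q^m .$$

Thus either $N\ge2^j$ or $N\ge2^{m/2}$. In both cases $\log_2N\ge m/(8\ell)$, as required. ∎

Second, each term may be an arbitrary function of several Gaussian integrals. This covers quotients with different denominators, logarithms and complex powers, and hence bosonic and supersymmetric Gaussian integrals.

**Theorem 6.2.** *Suppose that, on a nonempty open set of weights,*
$$F=\sum_{j=1}^N\Psi_j(Z_{j,1},\dots,Z_{j,k}),$$
*where the $\Psi_j$ are holomorphic and the $Z_{j,i}$ are read-$k$ Gaussian integrals. Then*
$$\log_2N\ \ge\ \Big\lfloor\frac{\gamma\,n^{2/3}}{k\log^2n}\Big\rfloor .$$

*Proof.* Let $m$ be the right-hand side, which we may assume positive. Let $h$ be least such that $q\ge6ek^3mt^2$. Then
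$$mh2^h=O\big((km)^{3/2}\log^2n\big),$$
so Lemma 4.1 applies when $\gamma$ is small. By Lemma 3.3, $\mu_m(F)\ge q^m$.

Discard any $Z_{j,i}$ that vanishes identically. Choose a point $(y^0,a)$ of the open set at which none of the others vanishes, and such that $a$ attains the maximum defining $\mu_m(F)$.

Let $Z$ be one of the Gaussian integrals, and put $\rho=kmt$. For $x$ near $a$, the notation of Lemma 3.1 gives
$$Z(y,x)=Z(y^0,x)\,\langle E(y-y^0)\rangle ,$$
where the expectation is attached to $A(y^0,x)$. The element $E$ involves at most $2\rho$ Grassmann variables. By Wick's formula, $Z$ therefore depends on $x$ only through $Z(y^0,x)$ and at most $\binom{2\rho}2$ covariances. These are at most $2\rho^2$ functions of $x$.

Each term $\Psi_j(Z_{j,1},\dots,Z_{j,k})$ is thus locally a holomorphic function of $y$ and of at most $d=2k^3m^2t^2$ functions of $x$. By the chain rule, its $x$-derivatives of order at most $m$, evaluated at $a$, span a space of germs at $y^0$ of dimension at most
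$$\binom{d+m}{m}\le(3ek^3mt^2)^m\le(q/2)^m .$$
Linearly independent polynomials remain independent as germs. Hence $q^m\le N(q/2)^m$, and $N\ge2^m$. ∎

## References

[1] N. R. Aravind and P. S. Joglekar, *On the expressive power of read-once determinants*, FCT 2015.

[2] F. Barahona, *On the computational complexity of Ising spin glass models*, J. Phys. A 15 (1982).

[3] S. Carrozza and A. Tanasa, *Pfaffians and nonintersecting paths in graphs with cycles: Grassmann algebra methods*, arXiv:1611.04889.

[4] J. Feldman, H. Knörrer and E. Trubowitz, *Fermionic Functional Integrals and the Renormalization Group*, AMS, 2002.

[5] M. Forbes, A. Shpilka, I. Tzameret and A. Wigderson, *Proof complexity lower bounds from algebraic circuit complexity*, CCC 2016.

[6] A. Garg, N. Kayal and C. Saha, *Learning sums of powers of low-degree polynomials in the non-degenerate case*, FOCS 2020.

[7] I. Gessel and G. Viennot, *Binomial determinants, paths, and hook length formulae*, Adv. Math. 58 (1985).

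[8] P. Hrubeš and P. S. Joglekar, *On read-$k$ projections of the determinant*, STACS 2025.

[9] E. Junchaya, A. A. A. Miranda and C. L. Lucchesi, *Lower bounds for the Pfaffian number of graphs*, arXiv:2603.00334.

[10] K. Kalorkoti, *A lower bound for the formula size of rational functions*, SIAM J. Comput. 14 (1985).

[11] N. Kayal, V. Nair and C. Saha, *Separation between read-once oblivious algebraic branching programs (ROABPs) and multilinear depth three circuits*, STACS 2016.

[12] B. Lindström, *On the vector representations of induced matroids*, Bull. London Math. Soc. 5 (1973).

[13] M. Loebl and G. Masbaum, *On the optimality of the Arf invariant formula for graph polynomials*, Adv. Math. 226 (2011).

[14] S. Mertens and C. Moore, *The complexity of the fermionant and immanants of constant width*, Theory Comput. 9 (2013).

[15] E. I. Nechiporuk, *On a Boolean function*, Soviet Math. Dokl. 7 (1966).

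[16] N. Nisan and A. Wigderson, *Lower bounds on arithmetic circuits via partial derivatives*, Comput. Complexity 6 (1997).

[17] P. Pant and R. Singh, *Exponential lower bounds for the Pfaffian number of graphs*, arXiv:2605.21077.

[18] G. Pólya, *Aufgabe 424*, Arch. Math. Phys. 20 (1913).

[19] H. J. Ryser, *Combinatorial Mathematics*, MAA, 1963.

[20] K. Sheshadri, *Cubic lower bounds for the permanent in odd characteristic, for Pfaffian representations, and for polynomial entries*, arXiv:2610.40484.

[21] J. R. Stembridge, *Nonintersecting paths, Pfaffians, and plane partitions*, Adv. Math. 83 (1990).

[22] K. Talaska, *Determinants of weighted path matrices*, arXiv:1202.3128.

[23] L. G. Valiant, *The complexity of computing the permanent*, Theoret. Comput. Sci. 8 (1979).

[24] M. Van den Nest, W. Dür and H. J. Briegel, *Completeness of the classical 2D Ising model and universal quantum computation*, Phys. Rev. Lett. 100 (2008).
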